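# Permanental fields and continuous additive functionals without loop measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Jan, Marcus and Rosen proved that the potential density of a transient, possibly non-symmetric Markov process is the kernel of a permanental field, and that this field satisfies a Dynkin-type isomorphism theorem. They then derived a Fourier criterion for joint continuity of additive functionals of Lévy processes. We give short proofs of all three results from Kac's moment formula. The field comes from an explicit Lévy measure on $\mathbb R^r$, with no bridges or loop measure. The continuity theorem comes from one estimate for band-limited functions, and three of its hypotheses turn out to be unnecessary.

## 1. Introduction

### 1.1 The theorems

Let $X$ be a transient Borel right process with lifetime $\zeta$ on a locally compact space $S$ with countable base. Suppose it has a Borel potential density $u:S\times S\to[0,\infty]$, with each $u(\cdot,y)$ excessive. Functions of $X_t$ are taken to be $0$ for $t\ge\zeta$.

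A finite positive measure $\nu$ is the *Revuz measure* of a positive continuous additive functional (PCAF) $L^\nu$ if $U\nu(x)=\int u(x,y)\,\nu(dy)$ is finite everywhere and
$$E^x\int_0^\infty f(X_t)\,dL^\nu_t=\int u(x,y)f(y)\,\nu(dy)\qquad(x\in S,\ f\ge0\text{ Borel}).\tag{1}$$
The definition in [LMR] is the case $f=1$. Under the duality assumed there, which also holds for Lévy processes with a potential density, that case implies (1). This is the classical Revuz formula ([BG, VI.3], [Re]; see also [FLR, §6]).

A norm on finite signed measures, allowed to take the value $\infty$, is *proper* if for some $C$ and all $n\ge2$,
$$\Big|\int u(x_1,x_2)u(x_2,x_3)\cdots u(x_n,x_1)\prod_j\nu_j(dx_j)\Big|\le C^n\prod_j\|\nu_j\|.$$
Fix a proper norm. Let $\mathcal C$ be the set of Revuz measures of finite norm, and let $\mathcal R=\mathcal C-\mathcal C$. Extend $\nu\mapsto L^\nu$ to $\mathcal R$ by linearity.

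An *$\alpha$-permanental field* is a family of centred random variables $\psi(\nu)$ such that, for $n\ge2$,
$$E\prod_{j=1}^n\psi(\nu_j)=\sum_\pi\alpha^{\#\mathrm{cycles}(\pi)}\int\prod_{j=1}^n u(x_j,x_{\pi(j)})\,\nu_j(dx_j).\tag{2}$$
The sum is over permutations of $\{1,\dots,n\}$ without fixed points.

The statement of the isomorphism theorem involves the $h$-path measures $Q^{x,x}$ of [LMR, (3.1)]. They are defined by
$$Q^{x,x}(F;\ \zeta>s)=E^x[F\,u(X_s,x)],\qquad F\ge0\text{ measurable for }\sigma(X_t,\,t\le s).\tag{3}$$
Under them, $L_\infty$ means $L_{\zeta-}$. Put $Q^\rho_\chi(F)=\int Q^{x,x}(FL^\chi_\infty)\,\rho(dx)$.

**Theorem A** ([LMR, Theorems 1.1 and 1.3]). *Let $\alpha>0$.*

*(a) There is an $\alpha$-permanental field $\{\psi(\nu):\nu\in\mathcal R\}$ with kernel $u$.*

*(b) For $\rho,\chi\in\mathcal C$ there is a random variable $\theta^{\rho,\chi}\ge0$, with all moments finite, such that for all $\nu_1,\nu_2,\ldots\in\mathcal R$ and all bounded measurable $F$ on $\mathbb R^{\mathbb N}$,*
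$$EQ^\rho_\chi\,F\big((\psi(\nu_j)+L_\infty^{\nu_j})_j\big)=\frac1\alpha E\big[\theta^{\rho,\chi}F\big((\psi(\nu_j))_j\big)\big].$$

Now let $X$ be a Lévy process in $\mathbb R^d$, killed at an independent exponential time $\zeta$ of rate $\beta>0$, with $E^0[e^{\mathrm i\xi\cdot X_t};t<\zeta]=e^{-t\kappa(\xi)}$. Suppose it has a potential density $u(y-x)$ with $u\in L^2$. Then $\hat u=1/\kappa$, and $\gamma=|\hat u|*|\hat u|$ is bounded. For a finite positive measure $\nu\ne0$, set $\nu_x=\nu(\cdot-x)$ and
$$T(r)^2=\int_{|\xi|\ge r}|\hat\nu|^2\gamma\,d\xi,\qquad \varphi(\delta)^2=\int\min(\delta|\xi|,1)^2\,|\hat\nu|^2\gamma\,d\xi,$$
$$\omega(\delta)=\varphi(\delta)\log\frac1\delta+\int_0^\delta\varphi(s)\frac{ds}s.$$

**Theorem B** (contains [LMR, Theorem 1.4]). *Suppose $\int_1^\infty T(r)\,dr/r<\infty$. Then every $\nu_x$ is a Revuz measure. There is a version of $\{L_t^{\nu_x}\}$ that, $P^y$-almost surely for every $y$, is continuous in $(x,t)\in\mathbb R^d\times[0,\infty)$ and satisfies*
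$$\limsup_{\delta\to0}\ \sup_{t\ge0}\ \sup_{x,x'\in K,\ |x-x'|\le\delta}\frac{|L_t^{\nu_x}-L_t^{\nu_{x'}}|}{\omega(\delta)}\le C$$
*for every compact $K$. The constant $C$ depends only on the law of $X$.*

### 1.2 Previous proofs

For symmetric processes, these questions were treated by Marcus and Rosen [MR] through Gaussian chaos, and by Le Jan [LJ] through loop ensembles.

For Theorem A, [LMR] builds a loop measure from Markov bridges and computes its moments by a cyclic symmetrisation in the time variables. Fitzsimmons, Le Jan and Rosen [FLR] later dispensed with transition densities. They build the loop measure from entrance laws and compute its moments by differentiating the resolvent. Eisenbaum and Kaspi [EK] had avoided loop measures, but only for finite kernels. For non-symmetric kernels that are infinite on the diagonal, Fitzsimmons and Rosen wrote that they knew "of no way other than using loop soups" to prove existence [FR, §1].

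The proof of the continuity theorem in [LMR, §§3–6] uses the loop measure, majorizing measures, a martingale argument under weighted $h$-transforms, and regular variation estimates. Its modulus of continuity needs a second isomorphism theorem. The sequel [LMR2] proves continuity in $x$ at $t=\infty$ for $d\le2$, under sector and regular variation conditions, again through the loop measure. I know of no other proof of the full statement.

### 1.3 What is new

1. **Existence without loop measures.** We write the Lévy measure of the field directly in terms of the ordinary laws $P^x$ (Lemma 2). Its moments are found by cutting a cyclic permutation at two points.
2. **A direct proof of continuity.** Theorem B is proved independently of Theorem A, from Lemma 3, with none of the machinery just listed.
3. **A stronger continuity theorem.** In [LMR] it is also assumed that $|\hat u|$ is radially regular, that $e^{-\operatorname{Re}\kappa}$ is integrable, and that $\nu$ is a Revuz measure. We drop all three assumptions, and the modulus is uniform in time.

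We do not revisit [LMR, Theorem 1.2], which follows at once from (2) and the majorizing measure theorem. Nor do we reprove the intermediate results of that paper, including the pathwise loop soup representation. None of them is used here.

Several ideas are borrowed. Obtaining a Lévy measure by dividing out a size bias appears in [EK]. Deriving isomorphisms from Mecke's formula follows [LJ, LMR]; see also [Ro]. The doubly exponential frequency blocks come from the Paley–Salem–Zygmund theory of random Fourier series [K]. The Hilbert–Schmidt bound in Lemma 3 is an open-chain analogue of the proper norm estimate used in [LMR, §6].

## 2. Proof of Theorem A

We use three textbook facts.

* **Determinacy.** A finite measure on $\mathbb R^r$ whose moments of degree $n$ are bounded by $C^{n+1}n!$ is determined by its moments.
* **Markov property.** For a PCAF $L$ and $G\ge0$, we have $E^x\int G\circ\vartheta_t\,dL_t=E^x\int E^{X_t}[G]\,dL_t$, where $\vartheta_t$ is the shift. This is the strong Markov property at the inverse times of $L$.
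* **Mecke's formula** [LP, Theorem 4.1]. A Poisson process $\Pi$ with $\sigma$-finite intensity $m$ satisfies $E\sum_{\ell\in\Pi}G(\ell,\Pi)=\int E\,G(\ell,\Pi+\delta_\ell)\,m(d\ell)$ for $G\ge0$.

### 2.1 Cycles and chains

For $n\ge2$ let
$$c(\nu_1,\dots,\nu_n)=\sum_{\pi\text{ an }n\text{-cycle}}\int\prod_ju(x_j,x_{\pi(j)})\,\nu_j(dx_j).$$
This form is symmetric and multilinear on $\mathcal R$, and
$$|c(\nu_1,\dots,\nu_n)|\le(n-1)!\,C^n\prod_j\|\nu_j\|.\tag{4}$$
A permutation is a set partition together with a cycle on each block. So (2) says exactly that the joint cumulants of $\psi$ of order $n\ge2$ are $\alpha\,c(\nu_1,\dots,\nu_n)$.

For a list $I=(\mu_1,\dots,\mu_k)$ in $\mathcal C$, put $L^I_t=\prod_jL_t^{\mu_j}$ and
$$u_I(x,y)=\sum_{\pi\in\mathfrak S_k}\int u(x,z_1)u(z_1,z_2)\cdots u(z_k,y)\prod_j\mu_{\pi(j)}(dz_j),\qquad u_\varnothing=u.$$
Entries of a list count as distinct even when they are equal as measures. Cutting a cycle at one or two marked points gives
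$$c(\nu,I)=\int u_I(x,x)\,\nu(dx)\qquad(I\ne\varnothing),\tag{5}$$
$$c(\nu,\nu',I)=\sum_{J\subset I}\iint u_J(x,y)\,u_{I\setminus J}(y,x)\,\nu(dx)\nu'(dy).\tag{6}$$

**Lemma 1** (Kac's formula; cf. [FP]). *For $\nu\in\mathcal C$ and Borel $f\ge0$,*
$$E^x\int_0^\infty f(X_t)L_t^I\,dL_t^\nu=\int u_I(x,y)f(y)\,\nu(dy).$$

*Proof.* By continuity, $L_t^I$ is the sum over $\pi\in\mathfrak S_k$ of
$$\int_{t_1<\dots<t_k<t}dL_{t_1}^{\mu_{\pi(1)}}\cdots dL_{t_k}^{\mu_{\pi(k)}}.$$
In each term, the Markov property at $t_1$ and (1) produce the factor $u(x,z_1)\mu_{\pi(1)}(dz_1)$. They leave an expression of the same form, started at $z_1$, with one integral fewer. Repeat, and finish with (1). ∎

### 2.2 The Lévy measure

Fix $\nu_1,\dots,\nu_r\in\mathcal C$, and identify a list of indices with the corresponding list of measures. For $\ell\in[0,\infty)^r$ write $\ell^I=\prod_{i\in I}\ell_i$ and $|\ell|=\sum_i\ell_i$. Let $L_t=(L_t^{\nu_1},\dots,L_t^{\nu_r})$.

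**Lemma 2.** *There is a unique measure $\Lambda$ on $[0,\infty)^r\setminus\{0\}$ such that $\int\ell^I\,d\Lambda=c(I)$ for every list $I$ of length at least two.*

*Proof.* Uniqueness follows from (4) and determinacy, applied to $|\ell|^2\Lambda$.

For existence, let $\sigma=\sum_i\nu_i$ and consider the measure
$$G\longmapsto\int\sigma(dx)\,E^x\int_0^\infty G(x,X_t,L_t)\,d|L_t|$$
on $S\times S\times[0,\infty)^r$. By (1), its marginal on $S\times S$ is $u(x,y)\sigma(dx)\sigma(dy)$, which is $\sigma$-finite because $U\sigma<\infty$. Conditioning on $(x,y)$, we can write the measure as
$$\sigma(dx)\,\sigma(dy)\,q_{x,y}(d\ell),$$
where $q$ is a kernel of finite measures.

For $\sigma\otimes\sigma$-almost every $(x,y)$,
$$\int\ell^I\,q_{x,y}(d\ell)=u_I(x,y)\ \text{ for all }I,\qquad q_{x,y}(\{0\})=0.\tag{7}$$
The first identity is Lemma 1, tested against $G=g(x,y)\ell^I$ for arbitrary Borel $g\ge0$. The second holds because, by continuity, $d|L_t|$ does not charge $\{t:|L_t|=0\}$.

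With $*$ denoting convolution on $\mathbb R^r$, define
$$M_{ij}=\iint q_{x,y}*q_{y,x}\ \nu_i(dx)\nu_j(dy),\qquad \Lambda=|\ell|^{-2}\sum_{k,l}M_{kl}.$$
Expanding $(a+b)^I=\sum_{J\subset I}a^Jb^{I\setminus J}$ and using (6) and (7), we get
$$\int\ell^I\,dM_{ij}=c(i,j,I),\qquad M_{ij}(\{0\})=0.$$
Since $c$ is symmetric, the finite measures $\ell_i\ell_jM_{kl}$ and $\ell_k\ell_lM_{ij}$ have the same moments, namely $c(i,j,k,l,I)$. By (4) they are equal. Summing over $k,l$ and dividing by $|\ell|^2$ gives
$$\ell_i\ell_j\Lambda=M_{ij}.$$
Hence $\Lambda$ has the required moments. ∎

### 2.3 Proof of (a)

Let $\Pi$ be a Poisson process with intensity $\alpha\Lambda$. Define
$$\Psi=\lim_{n\to\infty}\Big(\sum_{\ell\in\Pi,\ |\ell|>1/n}\ell-\alpha\int_{|\ell|>1/n}\ell\,d\Lambda\Big),\qquad\theta_{ij}=\sum_{\ell\in\Pi}\ell_i\ell_j.$$
Since $\int|\ell|^2d\Lambda<\infty$, the first expression is the almost sure limit of an $L^2$-bounded martingale, and the second is finite. The exponential formula for Poisson processes gives
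$$E\,e^{\mathrm iz\cdot\Psi+\mathrm i\sum b_{ij}\theta_{ij}}=\exp\Big(\alpha\int\big(e^{\mathrm iz\cdot\ell+\mathrm i\sum b_{ij}\ell_i\ell_j}-1-\mathrm iz\cdot\ell\big)\,d\Lambda\Big).\tag{8}$$
All moments of $\Lambda$ of degree at least two are finite, so the right side is smooth in $(z,b)$. Thus $\Psi$ and the $\theta_{ij}$ have all moments. Differentiation shows that $\Psi$ is centred, with higher cumulants $\alpha\int\ell^Id\Lambda=\alpha\,c(I)$.

By the uniqueness in Lemma 2, projecting $\Lambda$ onto some of the coordinates and discarding the origin gives the measure $\Lambda$ of that subfamily. The laws (8) are therefore consistent. Kolmogorov's theorem gives variables $\psi(\nu)$ and $\theta^{\rho,\chi}$, for all $\nu,\rho,\chi\in\mathcal C$, with these joint laws.

For each remaining $\nu\in\mathcal R$, choose $\nu',\nu''\in\mathcal C$ with $\nu=\nu'-\nu''$, and set $\psi(\nu)=\psi(\nu')-\psi(\nu'')$. Multilinearity gives (2). ∎

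### 2.4 Proof of (b)

Adding a point $\ell$ to $\Pi$ adds $\ell$ to $\Psi$. Mecke's formula therefore gives
$$E[\theta_{ij}F(\Psi)]=\alpha\int E\,F(\Psi+\ell)\,M_{ij}(d\ell).\tag{9}$$
It remains to show that $M_{ij}$ is the distribution of $L_\infty$ under $Q^{\nu_i}_{\nu_j}$.

Fix $x$ and put $h=u(\cdot,x)$. For every stopping time $\tau$,
$$Q^{x,x}(\tau<\zeta)=E^xh(X_\tau).\tag{10}$$
Indeed, (3) gives this for the dyadic approximations $\tau_n\downarrow\tau$. The left sides converge by monotone convergence. The right sides converge by optional stopping and Fatou's lemma, since $h(X_t)$ is a nonnegative right-continuous supermartingale.

Let $I\ne\varnothing$. Apply (10) to $\tau=\inf\{t:L_t^I>a\}$ and integrate over $a>0$. The product rule and Lemma 1 then give
$$Q^{x,x}(L_\infty^I)=E^x\int_0^\infty h(X_t)\,dL_t^I=\sum_{\mu\in I}\int u_{I\setminus\mu}(x,y)\,u(y,x)\,\mu(dy)=u_I(x,x).$$
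By (5), $Q^{\nu_i}_{\nu_j}(L_\infty^I)=c(i,j,I)$ for every $I$, including the empty list. These are the moments of $M_{ij}$, so determinacy identifies the two measures.

Now suppose $F$ depends on finitely many coordinates. Choose the finite family in $\mathcal C$ to contain $\rho$, $\chi$, and the measures $\nu',\nu''$ belonging to those coordinates. Then (9) is the asserted identity. A monotone class argument extends it to every bounded measurable $F$. ∎

The moments (2) determine the law of $\psi$. Replacing $\theta^{\rho,\chi}$ by $E[\theta^{\rho,\chi}\mid\psi]$ therefore gives (b) for every realisation of the field.

## 3. Proof of Theorem B

For a function with frequencies at most $R$, we take moments of order $p=\log R$. Any loss that is polynomial in $R$ then becomes a constant after taking the $p$-th root. This one observation handles the starting point, the supremum in space and the supremum in time.

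Constants $C$ depend only on the law of $X$, and $p\ge2$ is always an even integer. For a random variable $Y$ and $q\ge1$, put $\|Y\|_{(q)}=\sup_y(E^y|Y|^q)^{1/q}$. Let
$$D_p=[-e^p,e^p]^d\times[0,e^p].$$

The function $w=|\hat u|=1/|\kappa|$ is even. The Lévy–Khintchine formula gives $\beta\le|\kappa(\xi)|\le C(1+|\xi|)^2$. Hence
$$w\le1/\beta,\qquad\gamma(\xi)\ge\int_{|\eta|\le1}w(\eta)w(\xi-\eta)\,d\eta\ge C^{-1}(1+|\xi|)^{-2}.\tag{11}$$

Throughout, $a$ denotes an integrable function on $\mathbb R^d$ with $a(-\xi)=\overline{a(\xi)}$. Define
$$g_a(y)=\int a(\xi)e^{\mathrm i\xi\cdot y}d\xi,\qquad Z_a(x,t)=\int_0^{t\wedge\zeta}g_a(X_s-x)\,ds,\qquad N(a)^2=\int|a|^2\gamma\,d\xi.$$
The function $g_a$ is real, bounded and continuous, so $Z_a$ is continuous in $(x,t)$.

### 3.1 The band-limited estimate

**Lemma 3.** *If $a$ vanishes outside $\{|\xi|\le e^p\}$, then $\big\|\sup_{D_p}|Z_a|\big\|_{(p)}\le CpN(a)$.*

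*Proof.* Write $R=e^p$ and $N=N(a)$. By (11) and Cauchy–Schwarz,
$$\|a\|_2\le CRN,\qquad\|a\|_1\le CR^{d/2+1}N.\tag{12}$$

*One point.* Let $Vf(y)=E^y\int_0^\zeta(g_af)(X_s)\,ds$. Ordering the time variables and using the Markov property gives Kac's formula
$$E^y\big[Z_a(0,\infty)^p\big]=p!\,V^p1(y).$$
Since $E^y\int_0^\zeta e^{\mathrm i\eta\cdot X_s}ds=e^{\mathrm i\eta\cdot y}/\kappa(\eta)$, the operator $V$ sends $e^{\mathrm i\xi\cdot y}$ to $\int a(\eta-\xi)\kappa(\eta)^{-1}e^{\mathrm i\eta\cdot y}d\eta$. Therefore, with $\xi_0=0$,
$$|V^p1(y)|\le\int\prod_{j=1}^p|a(\xi_j-\xi_{j-1})|\,w(\xi_j)\,d\xi_j.$$
The integrand vanishes unless $|\xi_p|\le pR$. So the integral equals
$$\big\langle\,|a|\sqrt w,\ H^{p-1}\big(\sqrt w\,1_{|\xi|\le pR}\big)\big\rangle_{L^2},$$
where $H$ is the operator with kernel $\sqrt{w(\xi)}\,|a(\eta-\xi)|\sqrt{w(\eta)}$. Because $w$ is even, the Hilbert–Schmidt norm of $H$ is exactly $N$. By (11) and (12),
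$$|V^p1(y)|\le C\,RN\cdot N^{p-1}\cdot(pR)^{d/2}\le(CN)^p.$$
Thus $\|Z_a(0,\infty)\|_{(p)}\le CpN$.

Translating the starting point gives the same bound for $Z_a(x,\infty)$. Moreover,
$$Z_a(x,t)=Z_a(x,\infty)-1_{t<\zeta}\,Z_a(x,\infty)\circ\vartheta_t.$$
The Markov property now gives
$$\|Z_a(x,t)\|_{(p)}\le CpN\qquad\text{for all }x,t.\tag{13}$$

*The supremum.* We have $|g_a|\le\|a\|_1$ and $|\nabla g_a|\le R\|a\|_1$. By (12), $Z_a$ is Lipschitz on $D_p$ with the deterministic constant $CR^{d+3}N$. Choose an $R^{-d-3}$-net $\Gamma\subset D_p$ with
$$\#\Gamma\le CR^{(d+1)(d+4)}\le C^p.$$
Then
$$\sup_{D_p}|Z_a|\le CN+\Big(\sum_{(x,t)\in\Gamma}|Z_a(x,t)|^p\Big)^{1/p},$$
and (13) finishes the proof. ∎

### 3.2 High frequencies

Put
$$\varepsilon_p=pT(e^p)+\int_p^\infty T(e^s)\,ds.$$
The hypothesis says that $T(e^s)$ is integrable on $(0,\infty)$. Since $T$ decreases,
$$vT(e^v)\le2\int_{v/2}^vT(e^s)\,ds\qquad(v>0).\tag{14}$$
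Hence $\varepsilon_p\to0$. Also $\varepsilon_p\le\omega(e^{-p})$, because $T(r)\le\varphi(1/r)$.

Suppose $|a|\le|\hat\nu|$. Write $a=a'+a''$, where $a'=a1_{|\xi|\le e^p}$. Split $a''$ over the shells
$$e^{2^np}<|\xi|\le e^{2^{n+1}p},\qquad n\ge0,$$
and apply Lemma 3 to the $n$-th piece with $2^{n+1}p$ in place of $p$. Both $D_p$ and $\|\cdot\|_{(p)}$ increase with $p$. Using (14) for $n\ge1$, we get
$$\Big\|\sup_{D_p}|Z_{a''}|\Big\|_{(p)}\le C\sum_{n\ge0}2^np\,T(e^{2^np})\le C\varepsilon_p.\tag{15}$$

### 3.3 Joint continuity

Let $G_k$ be the centred Gaussian density with covariance $k^{-1}\mathrm{Id}$. Then $\nu*G_k=g_{a_k}$, where
$$a_k(\xi)=(2\pi)^{-d}\,\hat\nu(-\xi)\,e^{-|\xi|^2/(2k)}.$$
Write $Z_k=Z_{a_k}$. We have $|a_k-a_m|\le|\hat\nu|$. Also $T(0)<\infty$, because $|\hat\nu|^2\gamma$ is bounded and $T(r)$ is finite for large $r$. So $N(a_k-a_m)\to0$ by dominated convergence.

By Lemma 3 and (15), for $p\ge p_0$,
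$$\Big\|\sup_{D_{p_0}}|Z_k-Z_m|\Big\|_{(1)}\le CpN(a_k-a_m)+C\varepsilon_p.$$
Let $k,m\to\infty$ and then $p\to\infty$. The left side tends to zero for every $p_0$.

Pass to a subsequence whose successive differences are summable in each of these seminorms. Then, $P^y$-almost surely for every $y$, the $Z_k$ converge locally uniformly to a continuous function $Z(x,t)$. Each $Z_k(x,\cdot)$ is adapted, additive, nondecreasing and constant after $\zeta$. These properties pass to the limit, so $Z(x,\cdot)$ is a PCAF.

We now compute its potential. The Markov property at integer times gives
$$\|Z_k(x,\infty)-Z(x,\infty)\|_{(1)}\le\sum_{n\ge0}e^{-\beta n}\,\|Z_k(x,1)-Z(x,1)\|_{(1)}\longrightarrow0.$$
So $E^yZ(x,\infty)$ is the uniform limit of the bounded functions
$$E^yZ_k(x,\infty)=(U\nu_x*G_k)(y).$$
These also converge to $U\nu_x$ in $L^1(dy)$. Thus $E^yZ(x,\infty)=U\nu_x(y)$ for almost every $y$. Both sides are excessive and the resolvent is absolutely continuous, so they agree for every $y$.

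Hence $\nu_x$ is the Revuz measure of $Z(x,\cdot)$. A PCAF is determined by its potential when that potential is finite [S, (36.10)]. So $Z(x,t)$ is the required continuous version of $L_t^{\nu_x}$.

### 3.4 The modulus of continuity

For a function $f$ on $D_p$, put
$$W_p(f)=\sup\big\{|f(x,t)-f(x',t)|:\ (x,t),(x',t)\in D_p,\ |x-x'|\le e^{-p}\big\}.$$
Split $a_k=a'+a''$ as in §3.2. Since $\partial_{x_j}Z_{a'}=Z_{-\mathrm i\xi_ja'}$,
$$W_p(Z_k)\le e^{-p}\sum_{j=1}^d\sup_{D_p}|Z_{-\mathrm i\xi_ja'}|+2\sup_{D_p}|Z_{a''}|.$$
The definition of $\varphi$ gives $e^{-p}N(-\mathrm i\xi_ja')\le\varphi(e^{-p})$. Lemma 3, (15) and Fatou's lemma yield
$$\|W_p(Z)\|_{(p)}\le Cp\,\varphi(e^{-p})+C\varepsilon_p\le C_1\,\omega(e^{-p}).$$
By Markov's inequality,
$$P^y\big(W_p(Z)>eC_1\omega(e^{-p})\big)\le e^{-p}.$$
By Borel–Cantelli, $P^y$-almost surely $W_p(Z)\le eC_1\omega(e^{-p})$ for all large even $p$.

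Finally, let $e^{-p-2}<\delta\le e^{-p}$. Since $\varphi(\lambda s)\le\lambda\varphi(s)$ for $\lambda\ge1$, we have $\omega(e^{-p})\le e^2\omega(\delta)$. For large $p$, the set $D_p$ contains $K\times[0,\zeta]$, and $Z(x,\cdot)$ is constant after $\zeta$. This proves the modulus of continuity with $C=e^3C_1$. ∎
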